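\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{obs}{Observation}
\newcommand{\myparagraph}[1]{\par\smallskip\par\noindent{\bf{}#1:~}}
\newcommand{\alg}[1]{\mbox{\sf #1}}
\newcommand{\F}{{\cal F}}

\begin{document}

\title{Weighted $k$-Path via a Two-Player Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Zehavi proved, by mixing several color coding-related techniques, that {\sc Weighted $k$-Path} is solvable in deterministic time $O^*(2.59606^k)$. We give a short proof from scratch, which yields the stronger bound $O^*(2^{k+o(k)})$ first obtained by Nederlof. The algorithm evaluates one recurrence, describing a game in which one player walks in the graph and the other tries to keep him from revisiting a node. Correctness follows from one simple strategy for each player. Variants of the game also give Zehavi's bounds for {\sc $k$-Internal Out-Branching}, {\sc Weighted 3-Set $k$-Packing} and {\sc $P_2$-Packing}.
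\end{abstract}

\section{Introduction}

We write $O^*(f(k))$ for $f(k)$ times a polynomial in the input size; problems solvable within such a bound are {\em fixed-parameter tractable (FPT)}. Several general methods for designing FPT algorithms grew out of the search for a path on $k$ nodes. Among them are color coding \cite{AYZ}, divide-and-color \cite{Chen}, representative sets \cite{FLPS,SZ}, and the algebraic method behind Williams' randomized $O^*(2^k)$ time algorithm for unweighted graphs \cite{Williams}. Zehavi \cite{Zehavi} combined such methods to solve the following problems. The first is our main subject.

\myparagraph{Weighted $k$-Path}The input is a directed graph $G=(V,E)$, weights $w:E\to\mathbb{R}$, a bound $W$ and a parameter $k$. Does some simple directed path on $k$ nodes weigh at most $W$?

\myparagraph{$k$-Internal Out-Branching ($k$-IOB)}The input is a directed graph and a parameter $k$. Is there an out-branching (a spanning tree directed away from its root) in which at least $k$ nodes are internal, that is, have a child?

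\myparagraph{Weighted 3-Set $k$-Packing ($(3,k)$-WSP)}The input is a family $\cal S$ of 3-element sets with real weights, a bound $W$ and a parameter $k$. Are there $k$ disjoint members of $\cal S$ of total weight at least $W$? In the subcase {\sc $P_2$-Packing}, there are no weights, and $\cal S$ consists of the node-sets of the 3-node paths of a graph.

\medskip
Zehavi's bound for {\sc Weighted $k$-Path} is deterministic time $O^*(2.59606^k)$ \cite[Theorem 6]{Zehavi}. Her proof uses generalized representative sets and divide-and-color, cuts the path into pieces that are then reordered, and optimizes six constants numerically. Tsur \cite{Tsur} simplified this approach and reached $O^*(2.554^k)$. Nederlof \cite{Nederlof} reached $O^*(2^{k+o(k)})$, and his is the simplest earlier proof that we know. He maintains an implicit representation of weighted set families, using a factorization of the disjointness matrix over a semiring. Its updates rest on a lossy inversion of one factor, a commutation identity, and a two-sided invariant that controls the loss.

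Our proof has the following features.
\begin{itemize}
\item[$\bullet$] No family of partial solutions is stored or represented. The factorization, the inversion, the identity and the invariant on tables are all replaced by two strategies, each verified in a few lines (Lemma \ref{lem:strategies}).
\item[$\bullet$] The algorithm is the single recurrence (\ref{eq:rec}), with no constants to optimize.
\item[$\bullet$] No construction of splitters, universal sets or representative sets is used as a black box. The only outside fact is Chebyshev's bound on the $j$th prime.
\end{itemize}

Nederlof's paper is the closest to ours, and we take its overall plan: hash the nodes, split them into about $\sqrt{k}$ blocks, keep one separating set per block, and change one block per step. (Products of separating families already appear in \cite[Theorem 5]{Zehavi}.) His update amounts to a minimum over small sets of a maximum over separating sets. Ours is a maximum over small sets of a minimum over separating sets, and may be seen as its dual. What we contribute is the game and the resulting proof. His data structure remains more general, and his dependence on $|V|$ is slightly better. The automata approach of Ben-Basat and Gabizon \cite{BG} is also related. It corresponds to a game with only one player, and currently gives $O^*(3.918^k)$ \cite{BenBasat}.

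We treat the other problems to show that the same game recovers all the running times stated for them in \cite{Zehavi}, and we claim no records there. In particular, {\sc $k$-IOB} has since been solved in randomized time $O^*(2^k)$ \cite{BKK}; see \cite{GRWZ,Brand} for later deterministic algorithms.

\myparagraph{Organization}Section \ref{sec:tools} proves two standard tools. Section \ref{sec:strategy} explains the idea and states the results, and Section \ref{sec:path} proves the main theorem. The appendices, on which that proof does not depend, handle the other problems.

\section{Color Coding-Related Tools}\label{sec:tools}

Suppose that we seek a set of at most $K\geq 2$ elements in the universe $\{1,\ldots,n\}$. For paths, $K=k$. Let $s=\lceil\sqrt K\rceil$, so that $K\leq s^2\leq K+2s$, and let $L=K+\lceil\log_2 n\rceil$. Call a quantity {\em minor} if it is at most $L^{O(s)}$. A minor quantity is $2^{O(\sqrt K\log K)}$ if $\log_2 n\leq K$, and it is $2^{O(\sqrt{\log n}\log\log n)}=n^{o(1)}$ otherwise.

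\myparagraph{Colors and Blocks}We hash modulo a prime, as in \cite{FKS}, and cut the range into intervals, as in \cite{NSS}.

\begin{definition}
A {\em scheme} is a prime $m$ with a partition of $C=\{0,\ldots,m-1\}$ into consecutive, possibly empty, intervals $I_1,\ldots,I_s$. An element $v$ has {\em color} $h(v)=v\bmod m$, and it lies in {\em block} $i$ if $h(v)\in I_i$. The scheme {\em fits} a set $X$ if the colors of the elements of $X$ are distinct, the $s$ smallest of them lie in $I_1$, the next $s$ in $I_2$, and so on until they run out.
\end{definition}

\begin{lemma}\label{lem:schemes}
In minor time we can list schemes, all with $m=L^{O(1)}$, such that for every set $X$ of at most $K$ elements, some listed scheme fits $X$.
\end{lemma}

\begin{proof}
For each of the first $L^3$ primes $m$, list all of the at most $(m+1)^s$ partitions. These primes are $L^{O(1)}$ by Chebyshev's bound. The product of the positive differences between elements of $X$ is at most $n^{K^2}<2^{L^3}$, so one of the primes does not divide it. For this prime the colors of $X$ are distinct, and since $|X|\leq s^2$, one of the partitions is as required.\qed
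\end{proof}

\myparagraph{Separating Families}A set $F$ {\em separates} the pair $(A,B)$ if $A\subseteq F$ and $B\cap F=\emptyset$. Next is the greedy construction of universal sets \cite{NSS}, with a bias $x$ as in \cite{FLPS,SZ}. The main theorem needs only $x=\frac12$.

\begin{lemma}\label{lem:families}
Fix a rational $0<x<1$. In time $m^{O(s)}$ we can compute families $\F_0,\ldots,\F_s$ of subsets of $C$, with $\F_0=\{\emptyset\}$ and $\F_s=\{C\}$, such that for all $c$:
\begin{enumerate}
\item Every pair of disjoint sets $A,B\subseteq C$ with $|A|\leq c$ and $|B|\leq s-c$ is separated by a member of $\F_c$.
\item $|\F_c|=O(x^{-c}(1-x)^{-(s-c)}\,s\log m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cases $c=0$ and $c=s$ are immediate. For any other $c$, there are at most $(m+1)^s$ pairs. A random set that includes each color independently with probability $x$ separates each pair with probability at least $\rho=x^c(1-x)^{s-c}$. Hence some set separates at least a $\rho$ fraction of the pairs not yet separated. We find one in time $m^{O(s)}$ by deciding the colors one at a time, never letting the conditional expectation of the number of newly separated pairs drop. Add it to $\F_c$ and repeat. No pair survives $1+\lfloor\rho^{-1}s\ln(m+1)\rfloor$ rounds.\qed
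\end{proof}

\section{Our Strategy}\label{sec:strategy}

A player called {\em Builder} walks in $G$. We cannot afford to record the nodes that he has visited. Instead we record a forbidden set $F$, taken from a separating family, which is meant to contain his past nodes and avoid his future ones. After each step $F$ must be replaced by another set from such a family. We cannot let Builder choose it freely, since he could drop a visited node and return to it.

We therefore add an opponent, {\em Challenger}. If $c$ nodes were visited before the current one, she names up to $c$ members of $F$ that the new set must keep. If she always names the true past, Builder can never repeat a node. If Builder has a simple path in mind, then whatever she names lies in $F$ and so is not in his future, and he can separate the two again. Thus Challenger remembers the past and Builder remembers the future, while the algorithm, which tries all legal moves, remembers neither.

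Challenger has too many moves for us to try. So we keep one forbidden set of colors per block, and she names at most $s$ colors at a time. There are about $2^s$ possible sets in each of the $s$ blocks, and thus about $2^k$ combinations. This gives our main theorem. As usual, real weights are added and compared at unit cost, and we assume throughout that $k\geq2$.

\begin{theorem}\label{thm:path}
{\sc Weighted $k$-Path} on $n$ nodes has a deterministic algorithm with running time $2^{k+O(\sqrt k\log k)}(n+|E|)\,n^{o(1)}$. In particular, the time is $O^*(2.59606^k)$.
\end{theorem}

Letting Builder construct a tree or a packing gives the next two results, which imply Theorems 3, 4, 7 and 8 of \cite{Zehavi}.

\begin{theorem}\label{thm:iob}
{\sc $k$-IOB} has a deterministic $O^*(3.32^k)$ time algorithm.
\end{theorem}

\begin{theorem}\label{thm:wsp}
{\sc $(3,k)$-WSP} and {\sc $P_2$-Packing} have deterministic $O^*(5.41^k)$ time algorithms.
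\end{theorem}

\section{Solving Weighted $k$-Path}\label{sec:path}

\subsection{The Game}\label{sec:game}

Fix a scheme and the families of Lemma \ref{lem:families}. A {\em state} $\sigma$ holds, for each block $i$, a counter $c_i\in\{0,\ldots,s\}$ and a set $F_i\in\F_{c_i}$. In the initial state $\sigma_0$, all counters are 0 and all sets are empty. An element $v$ of block $i$ is {\em free} in $\sigma$ if $h(v)\notin F_i$. This forces $c_i<s$, because $\F_s=\{C\}$. A free element $v$ of block $i$ is {\em played} in two moves:
\begin{enumerate}
\item Challenger names a set $A\subseteq F_i$ with $|A|\leq c_i$.
\item Builder answers with a set $F\in\F_{c_i+1}$ that contains $A\cup\{h(v)\}$.
\end{enumerate}
The next state, $\sigma[v,F]$, has $(c_i+1,F)$ in place of $(c_i,F_i)$. An answer always exists, by Lemma \ref{lem:families} with $B=\emptyset$.

\begin{lemma}\label{lem:strategies}
Let elements be played one after another, starting from $\sigma_0$.
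\begin{enumerate}
\item[(a)] Challenger can ensure that an element, once played, is never free again.
\item[(b)] Suppose that the scheme fits $X$, and that only elements of $X$ are played, none of them twice. Then Builder can ensure that all unplayed elements of $X$ are free.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Challenger maintains that each $F_i$ contains the colors of the $c_i$ elements played so far in block $i$. When a further element of block $i$ is played, she names exactly these colors. This is legal, and every answer contains them as well as the new color.

(b) Initially all elements are free. Suppose that $v$ is played in block $i$ and Challenger names $A$. Let $B$ be the set of colors of the unplayed elements of $X\setminus\{v\}$ in block $i$. Since the scheme fits $X$, we have $|B|\leq s-(c_i+1)$ and $h(v)\notin B$. By induction $B$ avoids $F_i$, and so it avoids $A$. Hence some $F\in\F_{c_i+1}$ separates $(A\cup\{h(v)\},B)$, and Builder answers with it. The other blocks do not change.\qed
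\end{proof}

\subsection{A Deterministic Algorithm for Weighted $k$-Path}

Let $V=\{1,\ldots,n\}$, $K=k$ and $x=\frac12$. Informally, $D_j(v,\sigma)$ is the least weight that Builder can guarantee for a walk on $j$ nodes that starts at $v$ in state $\sigma$. Formally, $D_j(v,\sigma)=\infty$ if $v$ is not free in $\sigma$. If $v$ is free and lies in block $i$, then $D_1(v,\sigma)=0$, and for $j\geq2$,
\begin{equation}\label{eq:rec}
D_j(v,\sigma)=\max_{\substack{A\subseteq F_i\\ |A|\leq c_i}}\ \ \min_{\substack{F\in\F_{c_i+1}\\ F\supseteq A\cup\{h(v)\}}}\ \ \min_{(v,u)\in E}\Bigl(w(v,u)+D_{j-1}(u,\sigma[v,F])\Bigr),
\end{equation}
where an empty minimum is $\infty$. The algorithm \alg{PathGame} computes $D_1,\ldots,D_k$ for every scheme of Lemma \ref{lem:schemes}. It accepts iff $D_k(v,\sigma_0)\leq W$ for some scheme and some node $v$. We now prove Theorem \ref{thm:path}.

\begin{proof}
We show that \alg{PathGame} accepts exactly the yes-instances, and then bound its running time.

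\myparagraph{First Direction}Suppose that $D_k(v_1,\sigma_0)\leq W$ for some scheme. Start at $v_1$, and let Challenger follow Lemma \ref{lem:strategies}(a). For each set $A$ that she names, let Builder choose a set $F$ and a next node $u$ that attain the minima in (\ref{eq:rec}). This produces a walk $v_1,\ldots,v_k$ and states $\sigma_0,\ldots,\sigma_{k-1}$ such that
\begin{equation}\label{eq:step}
D_{k-j+1}(v_j,\sigma_{j-1})\ \geq\ w(v_j,v_{j+1})+D_{k-j}(v_{j+1},\sigma_j)\qquad(1\leq j<k).
\end{equation}
Indeed, by induction all these values are finite, so each $v_j$ is free in $\sigma_{j-1}$ and the walk can continue. By Lemma \ref{lem:strategies}(a), $v_j$ differs from $v_1,\ldots,v_{j-1}$. The walk is thus a simple path, and summing (\ref{eq:step}) shows that it weighs at most $W$.

\myparagraph{Second Direction}Let $v_1,\ldots,v_k$ be a simple path of weight at most $W$, and take a scheme that fits its node-set. Play $v_1,\ldots,v_{k-1}$ in order. Let Challenger always name a set that attains the maximum in (\ref{eq:rec}), and let Builder follow Lemma \ref{lem:strategies}(b). In the resulting states, each $v_j$ is free in $\sigma_{j-1}$, and (\ref{eq:step}) holds with $\leq$ in place of $\geq$. Summing gives $D_k(v_1,\sigma_0)\leq W$.

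\myparagraph{Running Time}The number of states is $(\sum_c|\F_c|)^s\leq(2^sL^{O(1)})^s$. As $s^2\leq k+2s$, this is $2^k$ times a minor factor. In (\ref{eq:rec}) there are at most $(m+1)^s$ choices of $A$ and $2^sL^{O(1)}$ choices of $F$. These numbers are minor, and so are $k$, the number of schemes and the time to build the families. The total time is therefore $2^k(n+|E|)$ times a minor factor.\qed
\end{proof}

The first direction also constructs the path. Every finite entry is a sum of fewer than $k$ input weights, so the $O^*$ bound also holds in bit operations when the weights are rational.

\appendix

\section{Counting States}

The games below are built from the plays of Section \ref{sec:game} and further choices by Builder. A {\em position} is a state together with the other data that the rules refer to. We generate the reachable positions and evaluate them backwards, as in (\ref{eq:rec}). Up to minor and polynomial factors, the time is the number of these positions. We bound it as follows.

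\begin{obs}\label{obs:count}
The number of states with $\sum_{i:\,c_i<s}c_i\leq a$ and $\sum_i(s-c_i)\leq b$ is at most $x^{-a}(1-x)^{-b}$ times a minor factor.
\end{obs}

\begin{proof}
There are $(s+1)^s$ vectors of counters. For each, multiply the bounds of Lemma \ref{lem:families} over the blocks with $c_i<s$. Every other block has $F_i=C$.\qed
\end{proof}

\section{Solving the $k$-IOB Problem}

\subsection{From Out-Branchings to Out-Trees and Matchings}

The following reduction is due to Zehavi \cite[Appendix A.1]{Zehavi}. We prove it using her two exchange arguments. An {\em out-tree} is a tree in $G$ directed away from its root, and a {\em matching} is a set of node-disjoint edges; we assume that $G$ has no loops.

\begin{lemma}\label{lem:reduction}
Let every node of $G$ be reachable from $r$. Then $G$ has an out-branching rooted at $r$ with at least $k$ internal nodes iff, for some $0\leq q\leq k$, it has
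\begin{enumerate}
\item an out-tree $T$ rooted at $r$, with at least $k-q$ internal nodes and at most $\frac32(k-q)+1$ nodes in total, and
\item a matching $M$ of size $q$ that avoids the nodes of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\iota(T)$ for the number of internal nodes of $T$.

\myparagraph{First Direction}Consider the pairs of an out-tree $T$ rooted at $r$ and a matching $M$ avoiding it, such that $\iota(T)+|M|\geq k$. The out-branching with $M=\emptyset$ is one. Choose a pair with $T$ as small as possible and, subject to this, with $q=|M|$ as small as possible. Deleting a leaf of $T$ or an edge of $M$ lowers the sum by at most one, so $\iota(T)=k-q$.

If $T$ has at most two nodes, it has $\iota(T)+1$ nodes and we are done. Otherwise, let $z$ be a leaf with parent $y$. Then $z$ is the only child of $y$, or we could delete $z$. In particular $y\neq r$. Also, $y$ is the only child of its parent, or we could delete $y$ and $z$ from $T$ and add $(y,z)$ to $M$. So each leaf has two internal nodes of its own, and $T$ has at most $\frac32\iota(T)$ nodes.

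\myparagraph{Second Direction}Since all nodes are reachable from $r$, the tree $T$ extends to an out-branching. Choose an extension with as many edges of $M$ as possible. If both ends of some $(u,v)\in M$ were leaves, we could make $v$ a child of $u$. This keeps $T$, gains an edge of $M$ and loses none, a contradiction. So each edge of $M$ supplies an internal node outside $T$, for a total of at least $k$.\qed
\end{proof}

\subsection{A Deterministic Algorithm for $k$-IOB}

We use two published polynomial-time algorithms. One finds a maximum matching \cite{Edmonds}. The other either decides an instance $(G,k)$ of {\sc $k$-IOB} or returns an equivalent instance $(G',k)$ with $O(k^2)$ nodes \cite[Section 4]{GRK}. So assume that $n=O(k^2)$.

Try every node $r$ from which all nodes are reachable, and every $0\leq q\leq k$. Let $p=\lfloor\frac32(k-q)\rfloor+1$, $K=p+2q$ and $x=0.45$. For every scheme, consider the following game, in which a set $Z$ of nodes is initially empty.
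\begin{enumerate}
\item Builder plays $r$, and then at most $p-1$ further free nodes. For each further node he declares a parent, which must be an in-neighbor of it that lies in $Z$. He scores a point if the parent is the node played immediately before.
\item After playing a node $v$, he replaces $Z$ by a subset of $Z\cup\{v\}$ of size at most $1+\log_2p$.
\item When he stops, he wins if he has at least $k-q$ points and there is a matching of size $q$ on the free nodes.
\end{enumerate}
We accept iff Builder can force a win in one of these games. We now prove Theorem \ref{thm:iob}.

\begin{proof}
We compare the games with the condition of Lemma \ref{lem:reduction}.

\myparagraph{First Direction}Let Builder win against the strategy of Lemma \ref{lem:strategies}(a). The played nodes are distinct, so with their declared parents they form an out-tree on at most $p$ nodes. Each point comes from a different internal node. The final matching uses free nodes, so it avoids the tree. By Lemma \ref{lem:reduction}, the input is a yes-instance.

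\myparagraph{Second Direction}Take $r,q,T,M$ as in Lemma \ref{lem:reduction}, and a scheme that fits the set of nodes of $T$ and $M$. Builder follows Lemma \ref{lem:strategies}(b) and plays $T$ in preorder, visiting siblings in order of nondecreasing subtree size. He lets $Z$ consist of the played nodes that have an unplayed child.

Just after $v$ is played, every node of $Z\setminus\{v\}$ is an ancestor of $v$. The subtree of such an ancestor is more than twice as large as the subtree of its child towards $v$. Hence $|Z|\leq1+\log_2p$. Every internal node is immediately followed by one of its children, so Builder scores at least $k-q$ points. The nodes of $M$ stay free, and he wins.

\myparagraph{Running Time}Besides the state, a position records $Z$, the last node, the score and the number $j\leq p$ of plays. These have $k^{O(\log k)}$ possible values. By Observation \ref{obs:count}, and since $x<\frac12$, the number of states after $j$ plays is at most a minor factor times
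\[x^{-j}(1-x)^{-(K-j)}\leq x^{-p}(1-x)^{-2q}\leq x^{-1}\bigl(x^{-3/2}\bigr)^{k-q}\bigl((1-x)^{-2}\bigr)^{q}.\]
Both $0.45^{-3/2}$ and $0.55^{-2}$ are less than $3.313$, so the time is $O^*(3.32^k)$.\qed
\end{proof}

\section{Solving the $(3,k)$-WSP and $P_2$-Packing Problems}

It suffices to solve {\sc $(3,k)$-WSP}. Let $K=3k$ and $x=0.43$. For every scheme, consider the following game of $k$ rounds.
\begin{enumerate}
\item In each round Builder picks a set in $\cal S$, earns its weight, and plays its three elements one after another. He loses if one of them is not free at its turn.
\item He also loses if, after some round $j$, we have $c_i<s$ for some $i\leq\lfloor j/s\rfloor$.
\end{enumerate}
A loss is worth $-\infty$. We accept iff, for some scheme, Builder can guarantee total earnings of at least $W$.

The first rule alone, with $x=\frac12$, gives time $O^*(8^{k+o(k)})$, which is already within Zehavi's bound $O^*(8.097^k)$. The second rule exploits the known device of sorting a packing by the smallest elements of its sets (see \cite{GMPZ} and \cite[Appendix C.1]{Zehavi}). We now prove Theorem \ref{thm:wsp}.

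\begin{proof}
Again, each direction uses one part of Lemma \ref{lem:strategies}.

\myparagraph{First Direction}If Builder earns at least $W$ against the strategy of Lemma \ref{lem:strategies}(a), then the $3k$ played elements are distinct. His $k$ sets thus form a solution.

\myparagraph{Second Direction}Let $X$ be the union of the sets of a solution, and take a scheme that fits $X$. Builder follows Lemma \ref{lem:strategies}(b). In each round he picks the set of the solution that contains the unplayed element of $X$ of smallest color. After round $j$, the $j$ elements of $X$ with the smallest colors have been played, so $c_i=s$ for all $i\leq\lfloor j/s\rfloor$. He therefore never loses, and he earns at least $W$.

\myparagraph{Running Time}Besides the state, a position records the round, the current set and which of its elements have been played. Its value is what Builder can still earn, so past earnings are not recorded. During round $j+1$, the counters sum to between $3j$ and $3j+3$, and those equal to $s$ contribute at least $j-s$. Thus Observation \ref{obs:count} applies with $a=2j+s+3$ and $b=s^2-3j\leq3(k-j)+2s$. The number of states is at most a minor factor times
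\[\bigl(x^{-2}\bigr)^{j}\bigl((1-x)^{-3}\bigr)^{k-j}.\]
Both $0.43^{-2}$ and $0.57^{-3}$ are less than $5.409$, so the time is $O^*(5.41^k)$.\qed
\end{proof}

\end{document}
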